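\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Existence and localization of breathers and rogue waves on a finite background
in discrete nonlinear Schr\"odinger models at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study focusing lattices of the discrete nonlinear Schr\"odinger (DNLS) type on a constant background, without assuming that the coupling $d$ is weak. Let $d_*$ be the coupling below which all nonzero wavenumbers of the background are modulationally unstable; for the cubic chain with unit background, $d_*=1/2$. For almost every $d\in(0,d_*)$ we prove that there is an exact rogue wave, i.e., a solution of nonconstant intensity which tends to the background in all directions of space and time. It is the vanishing-frequency limit of spatially localized two-frequency solutions of Kuznetsov--Ma type, which we also construct. The results hold in any dimension, for nonnegative finite-range couplings and general monotone nonlinearities. The proof is variational and uses neither integrability nor a small parameter.
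\end{abstract}

\maketitle

\section{Introduction}

The discrete nonlinear Schr\"odinger (DNLS) equation~\cite{kev} is a basic model for arrays of optical waveguides~\cite{lederer} and for condensates in deep optical lattices~\cite{morsch}. Much of the rigorous theory of its localized modes starts from the anti-continuum (AC) limit of uncoupled sites~\cite{mackay}. Combined with phase invariance, this approach also gives localized solutions with two frequencies~\cite{johansson}.

Rogue waves~\cite{dudley} pose a different localization problem. Their prototype, the Peregrine soliton~\cite{peregrine}, approaches a nonzero background in both space and time. It is the limit of the time-periodic Kuznetsov--Ma (KM) breathers~\cite{kuznetsov,ma} as their frequency vanishes. Both waveforms have explicit counterparts in the integrable Ablowitz--Ladik (AL) lattice~\cite{ankiewicz,ohta}.

Much less is known for the non-integrable DNLS equation. Numerical continuation from the AL lattice led to states with oscillatory tails~\cite{sullivan}. Charalampidis, James, Cuevas-Maraver, Hennig, Karachalios and Kevrekidis~\cite{source} proved that localized two-frequency solutions exist on a flat background when the coupling is sufficiently small, the frequency being fixed first. They singled out as an open question the existence of KM breathers and Peregrine solitons at finite coupling. Later work has compared AL and DNLS solutions over finite times and has computed KM-type branches on finite lattices~\cite{lytle,hennig}. Outside the lattice setting, solutions localized in space and time have been constructed for semilinear wave equations with suitable variable coefficients~\cite{plum,henninger}. We are not aware of an existence proof for either waveform in the DNLS equation which does not rest on a small parameter.

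Here we give such a proof. For the standard model
\begin{equation}\label{cubic}
i\dot u_n+d\,(u_{n+1}-2u_n+u_{n-1})+(|u_n|^2-1)u_n=0,\qquad n\in\Z,
\end{equation}
our main result reads as follows. \emph{For almost every $d\in(0,1/2)$, Eq.~\eqref{cubic} has a solution with $|u|\not\equiv1$ such that $u_n(t)\to1$ as $|n|+|t|\to\infty$. It is a limit of spatially localized, time-periodic solutions whose periods tend to infinity.} This answers the question of~\cite{source} affirmatively, up to a null set of couplings, on the whole interval where the background has no oscillatory linear modes.

The proof starts from the observation that the Hamiltonian has one sign on the torus $\{|u_n|=1\text{ for all }n\}$. Letting a single site sweep the unit disc costs at most $2\pi$ in action, whatever the period and the size of the lattice. For $d$ below the threshold, a family of loops built in this way links with a small sphere on which the action is positive. The resulting minimax value is monotone in $d$, and its derivative controls the size of the solution in space and time.

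Several ingredients are borrowed. Linking in Galerkin spaces, and the construction of homoclinic orbits from long periodic ones, go back to Rabinowitz~\cite{rab78,rab90}. The geometry is suggested by finite-dimensional results on homoclinic orbits~\cite{bolotin,hofer,cieliebak} and by Gromov's discs with boundary on a Lagrangian torus~\cite{gromov}. The monotonicity argument is due to Struwe~\cite{struwe}; see also~\cite{jeanjean}. Bellazzini and Ruiz~\cite{bellazzini} used it to obtain Gross--Pitaevskii traveling waves for almost every subsonic speed, and our non-vanishing and far-field estimates have analogues for those waves~\cite{bgs,gravejat}. The main new step is a linking construction whose upper bound is uniform in the number of sites and in the period.

Section~\ref{sec2} introduces the general model and constructs the breathers (Theorem~\ref{thm1}). Section~\ref{sec3} treats the vanishing-frequency limit (Theorem~\ref{thm2}). Section~\ref{sec4} discusses the scope of the results and what remains open.

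\section{Rigorous Analysis of time-quasiperiodic solutions at finite coupling}\label{sec2}

The lattices under study are
\begin{equation}\label{model}
i\dot\psi_n+f(|\psi_n|^2)\psi_n+d\,(\Delta\psi)_n=0,\qquad
(\Delta\psi)_n=\sum_{p\ne0}K_p(\psi_{n+p}-\psi_n),\qquad n\in\Z^D,
\end{equation}
with $D\ge1$. The weights $K_p=K_{-p}\geq0$ are positive for $|p|=1$ and vanish for all but finitely many $p$. The symbol of $-\Delta$ is $\mu(\xi)=\sum_pK_p(1-\cos p\cdot\xi)$. It is comparable to $|\xi|^2$ on $[-\pi,\pi]^D$, and we write $\mu_*$ for its maximum. We assume that $f\in C^2([0,\infty))$ is nondecreasing, and we fix a background amplitude $R>0$ with $\gamma:=R^2f'(R^2)>0$.

Setting $\Omega=f(R^2)$, $g(\rho)=f(R^2\rho)-\Omega$ and $\psi_n=Re^{i\Omega t}u_n$ gives
\begin{equation}\label{eq}
i\dot u_n+g(|u_n|^2)u_n+d\,(\Delta u)_n=0,\qquad g(1)=0,\quad g'(1)=\gamma .
\end{equation}
The linearization at $u=1$ has the eigenvalues $\pm\sqrt{d\mu(\xi)(2\gamma-d\mu(\xi))}$, cf.~\cite{kivshar}. They are real and nonzero for all $\xi\neq0$ exactly when
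\begin{equation}\label{range}
0<d<d_*:=2\gamma/\mu_* .
\end{equation}
For Eq.~\eqref{cubic}, $d_*=1/2$. In what follows, $d$ lies in a compact interval $I\subset(0,d_*)$. Constants $C$ depend on $f,R,K,I$ and on any quantity shown as a subscript.

Let $G(\rho)=\int_1^\rho g\ge0$ and
\[
V(u)=\sum_nG(|u_n|^2),\qquad W(u)=\frac12\sum_{n,p}K_p|u_{n+p}-u_n|^2 .
\]
Note that $W(u)\le\mu_*\|u\|_{\ell^2}^2$ and $\|\Delta u\|^2_{\ell^2}\le\mu_*W(u)$. For $T$-periodic $u$ we define the action and the space-time energy by
\[
S(u)=\int_0^T\Big[\sum_n\re(i\dot u_n\bar u_n)+V-d\,W\Big]\rd t,\qquad
\cE(u)=\int_0^T(V+d\,W)\,\rd t .
\]
The local deviation from a uniform background is measured by
\[
q_n=\big||u_n|^2-1\big|+\sum_{p:\,K_p>0}|u_{n+p}-u_n| .
\]

We first work on the finite lattice $\Lambda=(\Z/N\Z)^D$, with $N$ large, and replace $g$ by the bounded Lipschitz function $g_N(\rho)=g(\min(\rho,N))$. We call this the truncated problem. In it, $V$, $S$ and $\cE$ are formed with $G_N(\rho)=\int_1^\rho g_N$. With constants $c_0>0$ and $C$ independent of $N$,
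\begin{equation}\label{G}
G_N(\rho)\ge c_0(\sqrt\rho-1)^2,\qquad G_N(|1+v|^2)\ge2\gamma(\re v)^2-C|v|^3
\end{equation}
for all $\rho\geq0$ and $v\in\mathbb C$. Near $\rho=1$ and $v=0$ this is Taylor's formula. Elsewhere it holds because $G_N\ge G_2$, and $G_2$ is positive for $\rho\ne1$ and grows linearly.

\medskip\noindent\emph{A priori estimates.}
We begin by showing that $\cE$ bounds a solution from above, and that positive action prevents it from being small.

\begin{lemma}\label{apriori}
Let $u$ solve Eq.~\eqref{eq} or the truncated problem. If $u$ is $T$-periodic, then
\begin{equation}\label{sup}
\sum_n\max_t(|u_n|-1)^2\le C(1+T^{-1})\,\cE(u).
\end{equation}
If $|u|\le M$, then, whether or not $u$ is periodic,
\begin{equation}\label{qbound}
|\dot u_n|\le C_Mq_n,\qquad \sum_nq_n^2\le C_M(V+d\,W).
\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz function $y=|u_n|-1$ satisfies $|\dot y|\le d\,|(\Delta u)_n|$ almost everywhere, and
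$\max y^2\le\int_0^T[(1+T^{-1})y^2+\dot y^2]\,\rd t$. Summing over $n$ and using~\eqref{G} gives~\eqref{sup}. The bounds~\eqref{qbound} follow directly from the equation and from~\eqref{G}.
\end{proof}

\begin{lemma}\label{nonvanish}
There is $\eta\in(0,1/4]$, depending only on $f,R,K,I$, with the following property. Given $T$ and $B$, if $N$ is large enough, every $T$-periodic solution of the truncated problem with $S>0$ and $\cE\le B$ has $\max_{n,t}q_n(t)>\eta$.
\end{lemma}

\begin{proof}
By~\eqref{range} we can choose $\eta$ so that
\begin{equation}\label{eta}
g'(\rho)\ge\frac{d\mu_*}{2}\,\frac{1+\eta}{(1-\eta)^2}\qquad\text{for }|\rho-1|\le\eta,\ d\in I .
\end{equation}
Suppose that $q\le\eta$ everywhere, and write $u_n=\sqrt{\rho_n}\,e^{i\theta_n}$. Since $|u_{n+p}-u_n|<|u_n|$ for $|p|=1$, all the loops $u_n$ have the same winding number about $0$. If it is nonzero, then $2\pi\le\int_0^T|\dot\theta_n|\,\rd t\le C\int_0^Tq_n\,\rd t$ for each $n$. The Cauchy--Schwarz inequality and~\eqref{qbound} then give $N^D\le CTB$, which fails for large $N$.

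Hence each $\theta_n$ is periodic, and $S(u)=\int_0^TF(\rho(t),t)\,\rd t$, where
\[
F(x,t)=\sum_n\big[G(x_n)-(x_n-1)\dot\theta_n(t)\big]-d\,W\big((\sqrt{x_n}\,e^{i\theta_n(t)})_n\big),
\qquad x\in[1-\eta,1+\eta]^\Lambda .
\]
Dividing Eq.~\eqref{eq} by $u_n$ and taking real parts shows that $\nabla_xF=0$ at $x=\rho(t)$. The second derivative of $F$ in a direction $y$ equals
\[
\sum_ng'(x_n)y_n^2-\frac d4\sum_{n,p}K_p\sqrt{x_nx_{n+p}}\,\cos(\theta_{n+p}-\theta_n)
\Big(\frac{y_{n+p}}{x_{n+p}}-\frac{y_n}{x_n}\Big)^2 ,
\]
which is nonnegative by~\eqref{eta}. Thus $\rho(t)$ minimizes $F(\cdot,t)$, and $F(\rho(t),t)\le F(1,t)\le0$. This contradicts $S>0$.
\end{proof}

\medskip\noindent\emph{Finite-dimensional setting.}
Fix $P>0$ and tie the period to the coupling by
\[
T=P/\sqrt d,\qquad \kappa=\log d .
\]
Write $u_n(t)=U_n(2\pi t/T)$, and let $\langle\cdot\rangle$ denote the mean over $x\in\R/2\pi\Z$. We take each $U_n$ in the real Euclidean space
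\[
X=\Big\{\sum_{|k|\le m}z_ke^{ikx}:\ z_k\in\R\Big\},\qquad \langle|U|^2\rangle=\sum_kz_k^2 .
\]
Real coefficients express the reversibility $u_n(-t)=\bar u_n(t)$. For $U\in X$ put
\[
\cA(U)=2\pi\langle\re(iU'\bar U)\rangle=-2\pi\sum_kk\,z_k^2 .
\]
On $X^\Lambda$, the truncated action and energy become
\[
S_\kappa=\sum_n\cA(U_n)+Pe^{-\kappa/2}\langle V\rangle-Pe^{\kappa/2}\langle W\rangle,\qquad
\cE_\kappa=Pe^{-\kappa/2}\langle V\rangle+Pe^{\kappa/2}\langle W\rangle .
\]
The gradient of $S_\kappa$ is globally Lipschitz. If $\Pi_m$ is the projection onto the modes $|k|\le m$, its critical points solve
\begin{equation}\label{galerkin}
2\pi iU_n'+T\,\Pi_m\big[g_N(|U_n|^2)U_n\big]+Td\,(\Delta U)_n=0 .
\end{equation}
The reason for our choice of $T$ is the inequality
\begin{equation}\label{mono}
S_{\kappa-\varepsilon}-S_\kappa\ge(1-e^{-\varepsilon/2})\,\cE_\kappa\ge0,\qquad\varepsilon>0 .
\end{equation}

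\medskip\noindent\emph{Loops of a single site.}
Let $\mathbb S$ be the unit sphere of $X$, and define
\[
\mathcal C=\{U\in\mathbb S:\ z_k=0\text{ for }k<0\},\qquad
\mathcal H=\{U\in\mathbb S:\ z_k=0\text{ for }k<-1,\ z_{-1}\ge0\}.
\]
Then $\mathcal H$ is a hemisphere of dimension $m+1$ with boundary $\mathcal C$. We have $\cA\le0$ on $\mathcal C$ and $\cA\le2\pi$ on $\mathcal H$. The action of an uncoupled site with period $\tau$ is
\[
s_\tau(U)=\cA(U)+\tau\langle G_N(|U|^2)\rangle .
\]
After a deformation, almost the same bounds hold for $s_\tau$, however large $\tau$ is.

\begin{lemma}\label{onesite}
Fix $N$, $\tau_1>0$ and $\delta\in(0,1)$. For all large $m$ there is a homotopy $\Phi_\tau:\mathbb S\to\mathbb S$, $0\le\tau\le\tau_1$, with $\Phi_0=\mathrm{id}$, such that
\[
s_\tau\circ\Phi_\tau<\delta\ \text{ on }\mathcal C,\qquad
s_\tau\circ\Phi_\tau<2\pi+\delta\ \text{ on }\mathcal H .
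\]
\end{lemma}

\begin{proof}
Let $b\in\{\delta,2\pi+\delta\}$. We claim that, for large $m$, $b$ is a regular value of $s_\tau|_{\mathbb S}$ for all $\tau\in[0,\tau_1]$. Otherwise there are $m_j\to\infty$, $\tau^{(j)}\to\tau$, unit vectors $U^j$ with $s_{\tau^{(j)}}(U^j)=b$, and real multipliers $\nu_j$ such that
\[
2\pi i(U^j)'+\tau^{(j)}\Pi_{m_j}\big[g_N(|U^j|^2)U^j\big]=\nu_jU^j .
\]
Pairing with $U^j$ gives $\nu_j=b+\tau^{(j)}\langle g_N(|U^j|^2)|U^j|^2-G_N(|U^j|^2)\rangle$. This is bounded, because $g_N$ is bounded and $G_N$ grows linearly. So $U^j$ is bounded in $H^1$. A subsequence converges uniformly, and weakly in $H^1$, to a solution of
\[
2\pi iU'+\tau g_N(|U|^2)U=\nu U,\qquad\langle|U|^2\rangle=1,\qquad s_\tau(U)=b .
\]
The differential equation forces $|U|$ to be constant, hence equal to $1$. Therefore $U=\pm e^{ikx}$ and $b=-2\pi k$ for some $k\in\Z$. This is false, and the claim follows.

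Fix such an $m$. On the compact sets $\{(\tau,U):s_\tau(U)=b\}$, the spherical gradient $\nabla_{\mathbb S}s_\tau$ is bounded away from zero. Let $\Phi_\tau$ be the flow of $\rd U/\rd\tau=-M\,\nabla_{\mathbb S}s_\tau(U)$. Along this flow,
\[
\frac{\rd}{\rd\tau}s_\tau(U)=\langle G_N(|U|^2)\rangle-M|\nabla_{\mathbb S}s_\tau(U)|^2 .
\]
For large $M$ the right-hand side is negative whenever $s_\tau(U)=b$. A trajectory which starts below the level $b$ thus remains below it.
\end{proof}

\medskip\noindent\emph{Linking on the lattice.}
We let the site $n=0$ range over $\mathcal H$ and every other site over $\mathcal C$:
\[
\cQ=\mathcal H\times\mathcal C^{\Lambda\setminus\{0\}},\qquad\partial\cQ=\mathcal C^\Lambda,\qquad\dim\cQ=m|\Lambda|+1 .
\]
Put $I_N=[1/N,\,d_*-1/N]$.

\begin{lemma}\label{link}
Fix $P$ and $N$. There is $\alpha>0$ such that, for all large $m$, some continuous map $h_*:\cQ\to X^\Lambda$ has the following properties for every $d\in I_N$.

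(i) $S_\kappa\circ h_*\le2\pi+1/N$ on $\cQ$, and $S_\kappa\circ h_*\le\alpha/2$ on $\partial\cQ$.

(ii) Every continuous $h:\cQ\to X^\Lambda$ which equals $h_*$ on $\partial\cQ$ satisfies $\max_\cQ S_\kappa\circ h\ge\alpha$.
\end{lemma}

\begin{proof}
Choose $\beta\in(0,1)$ such that $d\mu_*(1+(1-\beta)^2)<2\gamma$ on $I_N$. Let $X^-$ be the real span of $e^{ikx}$, $1\le k\le m$, and let $X^+$ consist of the functions
\[
v=w_0+\sum_{k=1}^mw_k\,(e^{-ikx}+\beta e^{ikx}),\qquad w_k\in\R .
\]
Then $X=X^+\oplus X^-$. We denote the associated projections, applied at each site, by $\Pi^\pm$. For $v\in X^+$,
\begin{equation}\label{plus}
\cA(1+v)=2\pi(1-\beta^2)\sum_{k\ge1}kw_k^2,\qquad
\langle(\im v)^2\rangle\le(1-\beta)^2\langle(\re v)^2\rangle,\qquad
w_0^2\le\langle(\re v)^2\rangle .
\end{equation}
On $(X^+)^\Lambda$ we use the norm $\|v\|_*^2=\sum_n(w_{n,0}^2+\sum_{k\ge1}kw_{n,k}^2)$. The embedding $H^{1/2}\subset L^3$ on the circle gives $\sum_n\langle|v_n|^3\rangle\le C\|v\|_*^3$. By~\eqref{G} and~\eqref{plus},
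\[
S_\kappa(1+v)\ge2\pi(1-\beta^2)\sum_{n}\sum_{k\geq1}kw_{n,k}^2
+T\big[2\gamma-d\mu_*(1+(1-\beta)^2)\big]\sum_nw_{n,0}^2-CT\|v\|_*^3 .
\]
Hence there are $r\in(0,1)$ and $\alpha>0$, independent of $m$ and of $d\in I_N$, such that
\[
S_\kappa\ge\alpha\quad\text{on}\quad\mathcal Z=\{1+v:\ v\in(X^+)^\Lambda,\ \|v\|_*=r\}.
\]

Apply Lemma~\ref{onesite} with $\tau_1=P\sqrt N$ and with $\delta$ so small that
\[
|\Lambda|\delta<\min\{\alpha/2,\ 1/N,\ (1-\beta^2)r^2\}.
\]
Let $h_\tau$ apply $\Phi_\tau$ at each site, and set $h_*=h_{\tau_1}$. Since $T\le\tau_1$ and $W\ge0$, we have $S_\kappa(U)\le\sum_ns_{\tau_1}(U_n)$. This proves (i).

Next we show that $h_\tau(\partial\cQ)$ misses $\mathcal Z$ for every $\tau\in[0,\tau_1]$. Suppose that $U=1+v$ lies in both sets. Then $\sum_n\cA(U_n)\le\sum_ns_\tau(U_n)\le|\Lambda|\delta$. On the other hand, $U_n\in\mathbb S$ means that
\[
(1+w_{n,0})^2+(1+\beta^2)\sum_{k\ge1}w_{n,k}^2=1 .
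\]
Since $|w_{n,0}|<1$, this gives $w_{n,0}^2\le|w_{n,0}|\le2\sum_{k\geq1}w_{n,k}^2$. By~\eqref{plus}, $\sum_n\cA(U_n)\ge\frac{2\pi}3(1-\beta^2)r^2$, contrary to the choice of $\delta$.

The sphere $\mathcal Z$ is the zero set of the map
\[
\Psi(U)=\big(\Pi^-(U-1),\ \|\Pi^+(U-1)\|_*^2-r^2\big)\in(X^-)^\Lambda\times\R ,
\]
whose target has the same dimension as $\cQ$. We count the zeros of $\Psi$ on $\cQ$. At a zero, $U_n\in X^+$ for all $n$. For $n\ne0$, $U_n$ has no negative modes, so it is a constant $\pm1$, and $r<1$ forces $U_n=1$. Similarly, $U_0$ lies on the arc
\[
\cos\vartheta+\frac{\sin\vartheta}{\sqrt{1+\beta^2}}\,(e^{-ix}+\beta e^{ix}),\qquad0\le\vartheta<\pi/2 .
\]
Along this arc, $\|U-1\|_*^2=(1-\cos\vartheta)^2+\sin^2\vartheta/(1+\beta^2)$ increases from $0$ to a value above $1$, with positive derivative for $\vartheta>0$. So there is exactly one zero, and it is interior.

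This zero is nondegenerate. Indeed, consider a tangent vector to $\cQ$ annihilated by $\Pi^-$. Its components at $n\ne0$ are constants tangent to $\mathbb S$ at $1$, so they vanish. Its component at $n=0$ is tangent to the arc, along which the last component of $\Psi$ has nonzero derivative.

The degree modulo $2$ of $\Psi|_\cQ$ at $0$ is therefore $1$. This degree is invariant under homotopies with no zeros on $\partial\cQ$, and a map of nonzero degree has a zero. Deform the inclusion $h_0$ to $h_*$ through $h_\tau$, and then deform $h_*$ linearly to $h$. It follows that $h(\cQ)$ meets $\mathcal Z$, which proves (ii).
\end{proof}

\medskip\noindent\emph{Critical points of controlled energy.}
Let $\Gamma$ be the class of maps $h$ in Lemma~\ref{link}(ii), and set
\[
c(\kappa)=c_{N,m}(\kappa)=\inf_{h\in\Gamma}\max_\cQ S_\kappa\circ h .
\]
The class $\Gamma$ does not depend on $\kappa$. By~\eqref{mono} and Lemma~\ref{link}, $c$ is nonincreasing on $\log I_N$, with values in $[\alpha,2\pi+1/N]$. It is thus differentiable almost everywhere, and
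\begin{equation}\label{variation}
\int_{\log I_N}|c'(\kappa)|\,\rd\kappa\le2\pi+1/N .
\end{equation}
The next lemma is Struwe's argument, with the constant kept explicit.

\begin{lemma}\label{struwe}
If $c$ is differentiable at an interior point $\kappa$, then $S_\kappa$ has a critical point with $S_\kappa=c(\kappa)$ and $\cE_\kappa\le2|c'(\kappa)|$.
\end{lemma}

\begin{proof}
The sets $\mathcal K_B=\{\cE_\kappa\le B\}\subset X^\Lambda$ are compact by~\eqref{G}. So it suffices to find a critical point at the level $c(\kappa)$ in $\mathcal K_B$ for each $B>2|c'(\kappa)|$. Suppose that there is none for some such $B$.

Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $0$ below $\alpha/2$ and to $1$ above $\alpha$. Let $\phi$ be the time-one map of the vector field $-\chi(S_\kappa)\nabla S_\kappa$. Then $S_\kappa\circ\phi\le S_\kappa$, and $\phi\circ h\in\Gamma$ for $h\in\Gamma$. By compactness, there is $\varepsilon_0>0$ such that
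\begin{equation}\label{push}
S_\kappa\circ\phi<c(\kappa)\quad\text{on }\ \mathcal K_B\cap\{|S_\kappa-c(\kappa)|\le\varepsilon_0\}.
\end{equation}
Choose $h\in\Gamma$ with $\max S_{\kappa-\varepsilon}\circ h\le c(\kappa-\varepsilon)+\varepsilon^2$. At any point of $h(\cQ)$ where $S_\kappa\ge c(\kappa)$, inequality~\eqref{mono} gives
\[
S_\kappa\le c(\kappa-\varepsilon)+\varepsilon^2,\qquad
\cE_\kappa\le\frac{c(\kappa-\varepsilon)-c(\kappa)+\varepsilon^2}{1-e^{-\varepsilon/2}} .
\]
For small $\varepsilon$, all such points belong to the set in~\eqref{push}. Hence $\max_\cQ S_\kappa\circ\phi\circ h<c(\kappa)$, contrary to the definition of $c$.
\end{proof}

\medskip\noindent\emph{Passage to the infinite lattice.}
Put $e_{N,m}(d)=2|c_{N,m}'(\log d)|$ on $I_N$, with the value $+\infty$ where the derivative does not exist, and put $e_{N,m}=0$ outside $I_N$. Define
\[
e_P(d)=\liminf_{N\to\infty}\ \liminf_{m\to\infty}\ e_{N,m}(d).
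\]
Two applications of Fatou's lemma to~\eqref{variation} yield
\begin{equation}\label{budget}
\int_0^{d_*}e_P(d)\,\frac{\rd d}{d}\le4\pi\qquad\text{for every }P>0 .
\end{equation}

\begin{lemma}\label{infinite}
If $d\in I$ and $e_P(d)<\infty$, then Eq.~\eqref{eq} has a reversible solution on $\Z^D$ of period $T=P/\sqrt d$, with $\cE(u)\le e_P(d)$ and $\max_tq_0(t)\ge\eta$.
\end{lemma}

\begin{proof}
Take a sequence $N\to\infty$ along which $B_N:=\liminf_me_{N,m}(d)$ is finite and tends to $e_P(d)$. We may assume that $d$ is interior to $I_N$.

For fixed $N$, Lemma~\ref{struwe} gives solutions of~\eqref{galerkin}, along a sequence $m\to\infty$, with $S\ge\alpha$ and $\cE\le B_N+o(1)$. They are bounded in $L^2$ by~\eqref{G}, and then in $H^1$ by~\eqref{galerkin}. A subsequence converges uniformly and weakly in $H^1$, so that $S$ and $\cE$ converge as well. The limit $u^N$ is a reversible solution of the truncated problem with $S\ge\alpha>0$ and $\cE\le B_N$.

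By~\eqref{sup}, $|u^N|$ is bounded independently of $N$, so the truncation is inactive for large $N$. By Lemma~\ref{nonvanish} and a lattice translation, we may assume that $\max_tq_0>\eta$. Extend $u^N$ periodically to $\Z^D$. The derivatives $\dot u^N_n$ are uniformly bounded, so a subsequence converges uniformly in $t$ at each site. The limit solves Eq.~\eqref{eq}, is reversible and satisfies $\max_tq_0\ge\eta$. The bound on $\cE$ follows from Fatou's lemma.
\end{proof}

Finite energy does not by itself fix the phase at spatial infinity. For this we use reversibility.

\begin{lemma}\label{local}
Let $u$ be a reversible $T$-periodic solution of Eq.~\eqref{eq} with $\cE(u)\le B$. If $T\geq1$ is large enough in terms of $B$ and $I$, then, after replacing $u$ by $-u$ if necessary, $u-1\in C^1(\R/T\Z,\ell^2(\Z^D))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{apriori}, $\int_0^T\|\dot u\|_{\ell^2}^2\,\rd t\le C_B$. Hence $u(t)-u(0)$ is continuous with values in $\ell^2$, and $W(u(0))<\infty$. The numbers $a_n=u_n(0)$ are real, and $\varepsilon_n=|a_n|-1$ satisfies $\sum_n\varepsilon_n^2\le C_B$. So the sign of $a_n$ is constant on each connected component of the exterior of a large cube. If there is only one sign, we may take it positive. Then $a-1\in\ell^2$, and the equation gives the $C^1$ regularity.

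It remains to exclude the case where $D=1$ and the signs at $\pm\infty$ differ. In that case, for each integer $l\ge1$, every residue class modulo $l$ contains an $n$ with $a_na_{n+l}\le0$. For this $n$,
\[
|a_{n+l}-a_n|^2=(2+\varepsilon_n+\varepsilon_{n+l})^2\ge2-2\varepsilon_n^2-2\varepsilon_{n+l}^2 .
\]
Thus $\sum_n|a_{n+l}-a_n|^2\ge2l-C_B$, and
\[
J:=\sum_{1\le l\le T}l^{-2}\sum_n|a_{n+l}-a_n|^2\ge2\log T-C_B .
\]

To bound $J$ from above, let $(e^{i\xi}-1)y(\xi,t)$ be the Fourier transform of $u_{n+1}-u_n$. Then $(e^{il\xi}-1)y$ is the transform of $u_{n+l}-u_n$, and $\dot y$ is the transform of $\dot u$. We have
\[
\sum_{1\le l\le T}\frac{|e^{il\xi}-1|^2}{l^2}\le C\min(|\xi|,T\xi^2),\qquad
|y(\xi,0)|^2\le\int_0^T\Big[(T^{-1}+|\xi|)|y|^2+\frac{|\dot y|^2}{|\xi|}\Big]\rd t .
\]
Multiplying these bounds and integrating gives
\[
J\le C\int_0^T\!\!\int_{-\pi}^\pi(\xi^2|y|^2+|\dot y|^2)\,\rd\xi\,\rd t\le C_B .
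\]
This is a contradiction for large $T$.
\end{proof}

We now combine Lemmas~\ref{infinite} and~\ref{local}. Applying Chebyshev's inequality to~\eqref{budget}, and averaging~\eqref{qbound} over a period, we obtain the breathers.

\begin{theorem}\label{thm1}
Let $I\subset(0,d_*)$ be a compact interval and let $B>0$. There is $P_0$ such that the following holds for each $P\ge P_0$. For every $d\in I$ with $e_P(d)\le B$, Eq.~\eqref{eq} has a reversible solution of period $T=P/\sqrt d$ with
\[
u-1\in C^1(\R/T\Z,\ell^2(\Z^D)),\qquad\cE(u)\le B,\qquad
\max_tq_0(t)\ge\eta,\qquad\min_t\sum_nq_n(t)^2\le\frac{C_B}{T}<\eta^2 .
\]
The excluded couplings form a set of measure at most $4\pi/B$ with respect to $\rd d/d$.
\end{theorem}

In each period these solutions deviate from a uniform state by a fixed amount, and this deviation then falls to $O(T^{-1/2})$, as for a KM breather of low frequency. The corresponding solutions of Eq.~\eqref{model} have the two frequencies $\Omega$ and $\omega_b=2\pi/T$. We do not assert that $T$ is the minimal period.

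\section{Rigorous Analysis of the vanishing-frequency limit}\label{sec3}

Neither $\eta$ nor the bound~\eqref{budget} depends on the period, so we can let $P\to\infty$. Put $e(d)=\liminf e_P(d)$, where $P$ runs through the integers. By Fatou's lemma,
\begin{equation}\label{budget2}
\int_0^{d_*}e(d)\,\frac{\rd d}d\le4\pi .
\end{equation}
In particular, $e(d)<\infty$ for almost every $d\in(0,d_*)$.

Fix such a $d$, and choose $P_j\to\infty$ with $e_{P_j}(d)\to e(d)$. Take the breathers of Theorem~\ref{thm1} with $B=e(d)+1$; by Lemma~\ref{infinite}, their energies are at most $e_{P_j}(d)$. Shift them in time so that $q_0(0)\ge\eta$. By Lemma~\ref{apriori}, they are uniformly bounded together with their time derivatives. A subsequence converges locally uniformly to a bounded solution $u$ of Eq.~\eqref{eq} on $\Z^D\times\R$, with
\begin{equation}\label{limit}
q_0(0)\ge\eta,\qquad\int_\R(V+d\,W)\,\rd t\le e(d).
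\end{equation}
The next lemma determines its behavior at infinity. The spaces $L^s$ refer to counting measure in $n$ and Lebesgue measure in $t$.

\begin{lemma}\label{far}
Let $0<d<d_*$, and let $u$ be a bounded solution of Eq.~\eqref{eq} with $\int_\R(V+d\,W)\,\rd t<\infty$. Then there is a constant $\theta_\infty$ such that $u_n(t)\to e^{i\theta_\infty}$ as $|n|+|t|\to\infty$, and $u-e^{i\theta_\infty}\in L^s$ for all $s>2$. Unless $q\equiv0$, the function $\sigma=|u|^2-1$ takes both signs.
\end{lemma}

\begin{proof}
By~\eqref{qbound}, $q\in L^2$. Since $q$ is uniformly Lipschitz in $t$, it tends to $0$ as $|n|+|t|\to\infty$. Interpolate $u$ multilinearly in space. The interpolant $\tilde u$ is Lipschitz on $\R^{D+1}$, has a square-integrable gradient, and satisfies $|\tilde u|\to1$ at infinity.

Outside a large ball, $\tilde u$ has a continuous argument. For $D\ge2$ this holds because that region is simply connected. For $D=1$, a nonzero winding number would make the integral of $|\nabla\tilde u|^2$ over the circle of radius $r$ at least a constant times $1/r$, which is not integrable in $r$.

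Multiplying the argument by a smooth cutoff, we obtain a real function $\theta_n(t)$, of class $C^1$ in $t$, with $u=|u|e^{i\theta}$ outside a bounded set. There, $\dot\theta_n$, $\theta_{n+p}-\theta_n$ and $\sigma_{n+p}$ are $O(q_n)$ whenever $K_p>0$. Equation~\eqref{eq} gives
\[
\dot\theta_n=g(|u_n|^2)+d\,\re\frac{(\Delta u)_n}{u_n},\qquad
\dot\sigma_n=-2d\sum_pK_p\im(\bar u_nu_{n+p}),
\]
the first identity outside the bounded set and the second everywhere. Hence, on all of $\Z^D\times\R$,
\begin{equation}\label{hydro}
\dot\theta=\Big(\gamma+\frac d2\Delta\Big)\sigma+a,\qquad\dot\sigma=-2d\,\Delta\theta+b,
\end{equation}
where the first equation defines $a$, and
\[
b_n=\sum_pK_pb_{n,p},\qquad b_{n,p}=2d\,\big[\theta_{n+p}-\theta_n-\im(\bar u_nu_{n+p})\big].
\]
Both $a_n$ and $b_{n,p}$ are continuous in $t$ and are $O(q_n^2)$ outside a bounded set, so they belong to $L^1$. Moreover, $b_{n,-p}=-b_{n-p,p}$, and thus $b_n=\frac12\sum_pK_p(b_{n,p}-b_{n-p,p})$. The Fourier transforms, in the variable $\zeta=(\xi,\omega)\in[-\pi,\pi]^D\times\R$, therefore satisfy
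\[
|\hat a|\le C_u,\qquad|\hat b|\le C_u|\xi| .
\]

The function $\theta$ grows at most linearly, and its time derivative and spatial differences lie in $L^2$. Away from $\zeta=0$, its distributional Fourier transform is therefore a function $\Theta$ with $|\zeta|\Theta\in L^2$. The system~\eqref{hydro} becomes
\begin{equation}\label{fourier}
i\omega\Theta=(\gamma-d\mu/2)\,\hat\sigma+\hat a,\qquad i\omega\hat\sigma=2d\mu\,\Theta+\hat b ,
\end{equation}
so that
\[
\Theta=-\frac{i\omega\hat a+(\gamma-d\mu/2)\,\hat b}{\omega^2+d\mu\,(2\gamma-d\mu)} .
\]
By~\eqref{range}, the denominator is comparable to $|\zeta|^2$. Hence $|\Theta|\le C_u/|\zeta|$. Using this bound for $|\omega|\le1$, and $\omega\Theta\in L^2$ for $|\omega|\ge1$, we find that $\Theta\in L^{s'}$ for $1\le s'<2$.

By the Riemann--Lebesgue lemma and the Hausdorff--Young inequality, the inverse transform $\theta^\flat$ of $\Theta$ tends to $0$ at infinity and lies in $L^s$ for all $s>2$. The transform of $\theta-\theta^\flat$ is supported at the origin, so $\theta-\theta^\flat$ is a polynomial. Its unit increments in space and in time tend to $0$ at infinity, so it is a constant $\theta_\infty$, which is real. Since $|u|-1\in L^2\cap L^\infty$, the first assertion follows.

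Finally, suppose that $\sigma$ has one sign. By~\eqref{fourier}, $\hat\sigma$ is bounded and $|\omega\hat\sigma|\le C_u|\xi|$. Pair $\sigma$ with $\exp[-\varepsilon(|t|+\sum_j|n_j|)]$, whose Fourier transform is positive with an integral independent of $\varepsilon$. Letting $\varepsilon\to0$ shows that $\sigma\in L^1$. Then $\hat\sigma$ is continuous and vanishes on $\xi=0$. In particular $\hat\sigma(0)=0$, so $\sigma\equiv0$ and $V\equiv0$.

Since $q\in L^2$, the sums $V$ and $W$ belong to $W^{1,1}(\R)$ and may be differentiated term by term. Equation~\eqref{eq} shows that the Hamiltonian $V-d\,W$ is constant, and being integrable it vanishes. Hence $W\equiv0$ and $q\equiv0$.
\end{proof}

Applying Lemma~\ref{far} to the solution in~\eqref{limit} and multiplying by $e^{-i\theta_\infty}$, we reach the main result.

\begin{theorem}\label{thm2}
Let $f$, $R$ and $K$ be as in Section~\ref{sec2}, and let $D\ge1$. For almost every $d\in(0,d_*)$, Eq.~\eqref{model} has a solution $\psi_n=Re^{i\Omega t}u_n$, defined for all $t\in\R$, with the following properties.

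(i) $u_n(t)\to1$ as $|n|+|t|\to\infty$, and $u-1\in L^s(\Z^D\times\R)$ for every $s>2$.

(ii) $q_0(0)\ge\eta$, and $|\psi|$ takes values both above and below $R$.

(iii) $\int_\R(V+d\,W)\,\rd t\le e(d)$, where the function $e$ satisfies~\eqref{budget2}.

(iv) Up to time shifts and a constant phase factor, $u$ is the locally uniform limit of breathers from Theorem~\ref{thm1}, at the same coupling $d$, with $\omega_b\to0$.
\end{theorem}

For $D=1$, the range $s>2$ in (i) is exactly the range in which the Peregrine soliton, minus its background, belongs to $L^s(\R^2)$.

For the cubic nearest-neighbor lattice, $d_*=R^2/(2D)$. After a rescaling of time, Eq.~\eqref{eq} then depends only on $d/R^2$. Theorem~\ref{thm2} can therefore be restated as follows: \emph{at every coupling $d>0$, the cubic DNLS equation on $\Z^D$ has a rogue wave for almost every background amplitude $R>\sqrt{2Dd}$.} The saturable nonlinearity $f(\rho)=\rho/(1+\rho)$ is also covered, with $\gamma=R^2/(1+R^2)^2$.

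\section{Conclusions \& Future Challenges}\label{sec4}

We have constructed breathers of KM type and their Peregrine-type limits in non-integrable DNLS lattices. In the focusing case and at low frequencies, the unquantified neighborhood of the AC limit in~\cite{source} is replaced by the explicit interval $0<d<d_*$, up to the exceptional sets in Theorems~\ref{thm1} and~\ref{thm2}. The estimates are uniform as the frequency vanishes, and they hold in every dimension.

The results have definite limits. We bound the deviation from a uniform state from below, but we do not show that the peak exceeds a given multiple of the background. The term rogue wave thus refers here to localization in space and time. We also do not show that our breathers lie on the branches computed in~\cite{source}. Defocusing, sign-changing and infinite-range couplings, which the weak-coupling theorem of that work allows, are not treated.

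A first open problem is to remove the null set of couplings. For planar Gross--Pitaevskii traveling waves the corresponding step was recently taken with the help of Morse index bounds~\cite{gui}, which are not directly available for our strongly indefinite action. A second problem is the range $d\ge d_*$, which includes the continuum limit. There the denominator in the proof of Lemma~\ref{far} vanishes at nonzero wavenumbers, and we make no claim of existence or of nonexistence. It would also be useful to compute the present solutions and to determine their heights as functions of $d$.

\end{document}
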